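\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\gI}{\mathrm{g}_{\rm I}}
\newcommand{\bi}{\partial'_{\infty}}
\newcommand{\pinf}{{\rm p}_{\infty}}
\newcommand{\fin}{\hfill$\circledast$\medskip}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
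\numberwithin{equation}{section}

\begin{document}

\title[Horo-expanders]{The Plateau and Dirichlet problems at infinity for horo-expanders in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solitons for the mean curvature flow in $\h^{n+1}$ with respect to the conformal field $-\partial_0$ of the upper half-space model. We solve the Plateau problem at infinity in every codimension. We then determine all the open sets $\Omega\subset\R^n$ on which the Dirichlet problem at infinity is solvable for arbitrary continuous data. For $n\le 7$ they are exactly the mean convex sets containing no half-space. This description fails for each $n\ge 8$, where half-spaces must be replaced by inward minimizing sets. Finally, we prove that solutions are unique on every open set, with no growth assumption.
\end{abstract}

\maketitle

\section{Introduction}

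A submanifold of a Riemannian manifold is a \emph{soliton} for the mean curvature flow with respect to a vector field $X$ if its unnormalized mean curvature vector is ${\bf H}=X^\perp$. We consider the hyperbolic space
\[
\h^{n+1}=\{(x_0,x)\in\R\times\R^n: x_0>0\},\qquad \g_\h=x_0^{-2}\big(\di x_0^2+|\di x|^2\big),\qquad n\ge2,
\]
and the conformal field $X=-\partial_0$. The corresponding solitons were studied by Mari, Rocha de Oliveira, Savas-Halilaj \& Sodr\'e de Sena \cite{MRSS}, who named them \emph{horo-expanders}. Those of dimension $k$ are the minimal submanifolds for the \emph{Ilmanen metric}
\[
\gI(k)=e^{\frac{2}{kx_0}}\g_\h .
\]
The boundary at infinity $\partial_\infty\h^{n+1}$ consists of $\bi\h^{n+1}=\{x_0=0\}$, which we identify with $\R^n$, and of one more point $\pinf$.

In \cite[Theorem A]{MRSS}, Plateau's problem at infinity is solved for hypersurfaces whose asymptotic boundary encloses a relatively compact subset of $\R^n$. Higher codimension is left open there for lack of barriers separating a compact set from $\pinf$, and the authors raise the possibility that none exist. We show that Euclidean spheres centered at height $1/k$ are such barriers, and obtain the following.

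\begin{mythm}[Plateau's problem]\label{A}
Let $2\le k\le n$.
\begin{enumerate}[\rm(1)]
\item Let $\Sigma$ be a locally integral $(k-1)$-current in $\R^n$ with $\partial\Sigma=0$ and possibly noncompact support. There exists a $\gI(k)$-minimizing locally integral $k$-current $M$ in $\h^{n+1}$ with $\bi\spt M=\spt\Sigma$. As a current in $\R^{n+1}$, $M$ has locally finite mass and $\partial M=\Sigma$. If $\spt\Sigma\subset\overline{B_r(y)}$, then
\[
\spt M\subset\big\{|x-y|^2+(x_0-1/k)^2\le r^2+1/k^2\big\}.
\]
\item For each closed, topologically embedded $(k-1)$-submanifold $\Sigma\subset\partial_\infty\h^{n+1}$, there exists a complete $\gI(k)$-minimizing locally rectifiable $k$-current $M$ modulo $2$ with $\partial_\infty\spt M=\Sigma$.
\item For each $A\subset\partial_\infty\h^{n+1}$ with $A=\overline{\operatorname{int}A}$, there exists a closed set $E$ of locally finite perimeter such that $M=\partial[E]$ is $\gI(n)$-minimizing, $\partial_\infty E=A$ and $\partial_\infty\spt M=\partial A$.
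\end{enumerate}
In {\rm(2)} and {\rm(3)} the data may contain $\pinf$. In all cases, $\spt M$ is a smooth soliton with respect to $-\partial_0$ outside a closed set of Hausdorff dimension at most $k-2$, and at most $n-7$ for hypersurfaces.
\end{mythm}

\begin{remark}
Part (1) follows the approximation scheme of Anderson \cite{And}, with mass bounds coming from a local monotonicity formula adapted to $\gI(k)$. Wood \cite{Wood} recently proved a statement of the same kind in conformally compact manifolds, a class to which $\gI(k)$ does not belong. Parts (2) and (3) follow from the results of Cast\'eras, Holopainen \& Ripoll \cite{CHR} once the barriers are available, which is the route suggested in \cite{MRSS}.
\end{remark}

We now turn to graphs $\Gamma(u)=\{(u(x),x):x\in\Omega\}$ of positive functions on a nonempty open set $\Omega\subset\R^n$. By \cite{MRSS}, $\Gamma(u)$ is a horo-expander if and only if $\QQ[u]=0$, where
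\[
\QQ[u]=\sqrt{1+|Du|^2}\,\diver\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)+\frac{1+nu}{u^2}.
\]
Given a continuous $\phi:\partial\Omega\to[0,\infty)$, the Dirichlet problem asks for $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ with
\begin{equation}\label{DP}
\QQ[u]=0\ \text{ and }\ u>0\ \text{ on }\Omega,\qquad u=\phi\ \text{ on }\partial\Omega .
\end{equation}
According to \cite[Theorem B]{MRSS}, \eqref{DP} is solvable if $\phi$ is bounded and $\Omega$ is a mean convex $C^3$ domain lying between two parallel hyperplanes. By the same theorem, a bounded $C^3$ domain which is not mean convex carries some datum with no solution. We shall find the exact condition for solvability, assuming nothing on $\Omega$ or on the growth of $\phi$. Two notions are needed. The first is the viscosity form of mean convexity, compare White \cite{White}.

\begin{definition}\label{defMC}
An open set $\Omega\subset\R^n$ is \emph{mean convex} if
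\[
\tr_{D\varphi(y)^\perp}D^2\varphi(y)\le0
\]
whenever $y\in\partial\Omega$, $\varphi$ is $C^2$ near $y$, $D\varphi(y)\ne0$, and the restriction of $\varphi$ to $\R^n\setminus\Omega$ has a local maximum at $y$.
\end{definition}

For $C^2$ domains this means $H_{\partial\Omega}\ge0$ in the inward direction. Convex sets are mean convex, and so is the intersection of two mean convex sets.

\begin{definition}\label{defIM}
A nonempty open set $P\subset\R^n$ is \emph{inward minimizing} if:
\begin{enumerate}[\rm(1)]
\item there is a closed set $Z$ with $\HH^{n-1}(Z)=0$ such that, near each point of $\partial P\setminus Z$, the set $P$ is one side of a smooth hypersurface;
\item for each compactly supported Lipschitz function $\zeta\ge0$,
\begin{equation}\label{IM}
\int_{\partial P}\zeta\,\di\HH^{n-1}\le\int_P|D\zeta|.
\end{equation}
\end{enumerate}
\end{definition}

By the coarea formula, \eqref{IM} holds if removing a bounded piece of $P$ never lowers its perimeter. Half-spaces and $\R^n$ itself are inward minimizing.

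\begin{mythm}[Dirichlet's problem]\label{B}
For a nonempty open set $\Omega\subset\R^n$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item problem \eqref{DP} is solvable for every continuous $\phi:\partial\Omega\to[0,\infty)$;
\item problem \eqref{DP} is solvable for $\phi\equiv0$;
\item $\Omega$ is mean convex and contains no inward minimizing set.
\end{enumerate}
If $n\le7$, or if $\Omega$ lies in a half-space, they are also equivalent to:
\begin{enumerate}[\rm(4)]
\item $\Omega$ is mean convex and contains no half-space.
\end{enumerate}
For each $n\ge8$ there is a domain which satisfies {\rm(4)} but not {\rm(2)}.
\end{mythm}

Uniqueness on unbounded domains is posed as a problem in \cite{MRSS}. It always holds.

\begin{mythm}[Uniqueness]\label{C}
Let $\Omega\subset\R^n$ be any open set, and let $u_1,u_2\in C^2(\Omega)$ be positive functions such that
\[
\QQ[u_1]\le0\le\QQ[u_2]\ \text{ on }\Omega,\qquad \limsup_{x\to y}\big(u_2(x)-u_1(x)\big)\le0\ \text{ for each }y\in\partial\Omega .
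\]
Then $u_2\le u_1$. In particular, \eqref{DP} has at most one solution.
\end{mythm}

\begin{remark}\label{remintro}
We collect some consequences and compare them with earlier work.
\begin{enumerate}[\rm(1)]
\item In every dimension, \eqref{DP} is uniquely solvable for all data on each convex domain other than $\R^n$ and half-spaces. In $\R^3$, the same holds on each side of a catenoid or of a helicoid. On a slab, the grim-reaper cylinder of \cite{MRSS} is the only solution with $\phi\equiv0$, even among unbounded functions.
\item If $\Omega$ is not mean convex, then \eqref{DP} has no solution for all small constant data $\phi>0$; see Remark \ref{small}. Thus data of arbitrarily small oscillation can fail to be attained, contrary to a suspicion expressed in \cite{MRSS}.
\item For the Euclidean minimal surface equation, Massari \& Miranda \cite{MM} proved existence for arbitrary continuous data on unbounded convex domains other than half-spaces. The idea that the set where approximate solutions diverge is one-sided minimizing comes from Miranda's generalized solutions; see \cite{Mir} and \cite[Chapter 16]{Giusti}. For minimal graphs in hyperbolic space, see Lin \cite{Lin} for bounded mean convex domains and Han, Shen \& Wang \cite{HSW} for certain cones.
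\item The analogue of Theorem \ref{C} for the Euclidean minimal surface equation is false already on a strip, by an example of Collin \cite{Collin}; see \cite{JWZ} for positive results. Our proof combines a flux identity in the spirit of Collin \& Krust \cite{CK} with an absorption argument of the kind used by Brezis \cite{Brezis} for semilinear equations.
\end{enumerate}
\end{remark}

The paper is organized as follows. Section \ref{sec2} contains the barriers and some facts on graphs. Theorem \ref{A} is proved in Section \ref{sec3}, Theorem \ref{B} in Section \ref{sec4} and Theorem \ref{C} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Metric notions are Euclidean unless otherwise stated, and $B_r(y)$ denotes a ball of $\R^n$, with $B_r=B_r(0)$. We set
\[
w(t)=t^{-k}e^{1/t},\qquad f(t)=-\frac{w'(t)}{w(t)}=\frac{1+kt}{t^2},\qquad\lambda=w^{1/k}.
\]
Then $\gI(k)=\lambda(x_0)^2\g_\R$, and the $k$-volume of $\gI(k)$ is the Euclidean one weighted by $w(x_0)$.

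\subsection{Convex sets for the Ilmanen metric}
The manifold $N=(\h^{n+1},\gI(k))$ is complete, since $\gI(k)\ge\g_\h$. With $\di s=\lambda\,\di x_0$, it is the warped product $\di s^2+\lambda^2|\di x|^2$, and $\lambda_{ss}=-f'/(k\lambda)>0$. Hence $N$ is a Cartan--Hadamard manifold. Its geodesics, parametrized by Euclidean arclength, solve
\begin{equation}\label{geo}
\sigma''=-\frac{f(x_0)}{k}\,\partial_0^\perp .
\end{equation}

\begin{lemma}\label{convex}
For $y\in\R^n$ and $R,\eps>0$, the following subsets of $N$ are convex:
\[
\mathcal B_R(y)=\big\{|x-y|^2+(x_0-1/k)^2\le R^2\big\},\qquad\big\{|x-y|^2+x_0^2\ge R^2\big\},\qquad\{x_0\ge\eps\}.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be a geodesic and $\rho=\frac12|\sigma-(c,y)|^2$. At a critical point of $\rho$, the vector $\sigma-(c,y)$ is normal to $\sigma$, so \eqref{geo} gives
\[
\rho''=1-\frac{(1+kx_0)(x_0-c)}{kx_0^2}.
\]
For $c=1/k$ this equals $(kx_0)^{-2}>0$, so $\rho$ has no interior maximum. For $c=0$ it equals $-(kx_0)^{-1}<0$, so $\rho$ has no interior minimum. Finally, $x_0\circ\sigma$ is concave by \eqref{geo}.
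\end{proof}

\subsection{Graphical solitons}
For graphs we take $k=n$ and write
\[
W=\sqrt{1+|Du|^2},\qquad\nu=\frac{(1,-Du)}{W},\qquad\nu_0=\frac1W,\qquad a^{ij}(p)=\delta^{ij}-\frac{p_ip_j}{1+|p|^2},
\]
so that $\QQ[u]=a^{ij}(Du)u_{ij}+f(u)$. A \emph{supersolution} is a positive $C^2$ function with $\QQ[u]\le0$. A \emph{subsolution} is a continuous function $v\ge0$ such that $\QQ[\psi]\ge0$ at each point where $v>0$ and a $C^2$ function $\psi$ touches $v$ from above.

Since $f$ is strictly decreasing, $\QQ[u+c]<0$ if $u$ is a supersolution and $c>0$. Hence, on a bounded open set, a subsolution which lies below a supersolution on the boundary does so everywhere. The spherical cap $u=c+\sqrt{R^2-|x-y|^2}$ has $\QQ[u]=f(u)-n/(u-c)$. It is therefore a supersolution if $c\ge1/n$. If $c=0$, its extension by zero is a subsolution.

\begin{lemma}\label{graphs}
The graph of a positive solution of $\QQ[u]=0$ is a stable minimal hypersurface for $\gI(n)$. A family of solutions which is locally uniformly bounded from above and away from zero is precompact in $C^\infty_{\rm loc}$.
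\end{lemma}

\begin{proof}
Let $\nabla,\Delta$ and $\mathrm{I\!I}$ refer to the Euclidean geometry of the graph, and let $\Delta_w=\Delta-f\langle\nabla x_0,\nabla\,\cdot\,\rangle$. The mean curvature is $H=-f\nu_0$. From $\Delta\nu=-|\mathrm{I\!I}|^2\nu-\nabla H$ we get
\begin{equation}\label{jac}
\Delta_w\nu_0+\big(|\mathrm{I\!I}|^2+f'\nu_0^2\big)\nu_0=f'\nu_0<0 .
\end{equation}
The operator on the left is the Jacobi operator of the weighted area, so the graph is stable.

The second claim follows from elliptic regularity once the gradient is bounded, and for this we use Korevaar's method \cite{Kor}. Suppose that $0<c\le u\le K$ on $\overline{B_r(y)}$, and set
\[
\varphi=1-\frac{|x-y|^2}{r^2}+\frac{u-K}{2K},\qquad\eta=e^{\Lambda\varphi}-1 .
\]
Then $\varphi(y)\ge1/2$, and $\eta/\nu_0$ has a positive interior maximum. Since $\Delta_w\nu_0\le0$ by \eqref{jac}, at that point $\Delta_w\eta\le0$, that is, $\Lambda|\nabla\varphi|^2+\Delta_w\varphi\le0$. Now $|\Delta_w\varphi|$ is bounded in terms of $n,r,c,K$, while
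\[
|\nabla\varphi|\ge\langle\nabla\varphi,\nabla x_0\rangle\ge\frac{1-\nu_0^2}{2K}-\frac{2\nu_0}{r}.
\]
For large $\Lambda$, this bounds $\nu_0$ from below at the maximum point, and hence at $y$.
\end{proof}

\subsection{A vanishing lemma}
The next lemma rests on the $n$-parabolicity of $\R^n$. It will be used both for non-existence and for uniqueness.

\begin{lemma}\label{vanish}
Let $O\subset\R^n$ be open, and let $s:O\to(0,1]$ and $E:O\to[0,\infty)$ be continuous, with $E$ bounded on bounded sets. Suppose that, for some $C$ and all compactly supported Lipschitz $\xi\ge0$,
\[
\int_O\xi^n sE\le C\int_O\xi^{n-2}|D\xi|^2sE^{\frac{n-2}{n}} .
\]
Then $E\equiv0$.
\end{lemma}

\begin{proof}
H\"older's inequality and $s\le1$ give $\int_O\xi^nsE\le C^{n/2}\int_{\R^n}|D\xi|^n$. Take $\xi=1$ on $B_R$, $\xi=2-\log|x|/\log R$ on $B_{R^2}\setminus B_R$, and $\xi=0$ elsewhere. The last integral is then a constant times $(\log R)^{1-n}$, which tends to zero as $R\to\infty$.
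\end{proof}

\section{The Plateau problem at infinity}\label{sec3}

\subsection{Proof of Theorem \ref{A}. Part (1)}
By slicing, for each $j$ there is $r_j\in(j,j+1)$ such that $\Sigma\llcorner B_{r_j}$ is an integral current. Its boundary bounds in the sphere $\partial B_{r_j}$, because $k\le n$. So there is a compactly supported integral cycle which agrees with $\Sigma$ in $B_j$. If $\spt\Sigma$ is compact, we take $\Sigma$ itself. Let $\Sigma_j$ be this cycle lifted to height $\eps_j=1/j$.

Choose a set $\mathcal B_{R_j}(y_j)$ containing $\spt\Sigma_j$. Let $M_j$ minimize the $\gI(k)$-mass among the integral currents with boundary $\Sigma_j$ supported in $\mathcal B_{R_j}(y_j)\cap\{x_0\ge\eps_j\}$. This set is compact, and convex by Lemma \ref{convex}. The nearest point projection onto it does not increase distances in $N$, so $M_j$ is minimizing in all of $N$.

Let $\|M_j\|$ and $\|\Sigma_j\|$ be the Euclidean mass measures. For a $C^1$ vector field $\Xi$, the first variation of the $\gI(k)$-mass of $M_j$ along $\Xi/w$ is $\int L\Xi\,\di\|M_j\|$, where
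\[
L\Xi=\diver_{M_j}\Xi-f(x_0)\langle\Xi,\partial_0^\perp\rangle .
\]
Flow $M_j$ along $\Xi/w$ for time $t$, and restore the boundary by adding the track of $\Sigma_j$. The track has $\gI(k)$-mass at most $t\int|\Xi|\,\di\|\Sigma_j\|+o(t)$. By minimality,
\begin{equation}\label{fv}
-\int L\Xi\,\di\|M_j\|\le\int|\Xi|\,\di\|\Sigma_j\| .
\end{equation}

\medskip
{\bf Claim 1} ({\em Interior mass bound}){\bf:} {\em Let $y\in\R^n$, $R>0$, $z=(x_0,x-y)$ and $q=\frac12(R^2-|z|^2)_+$. For all large $j$,
\begin{equation}\label{mono}
\int\Big(q^2x_0+q^3\,\frac{|\partial_0^\perp|^2}{x_0^2}\Big)\di\|M_j\|\le C(k,R)\,\|\Sigma\|(B_R(y)).
\end{equation}}

{\em Proof of the claim.} Define
\[
\gamma(t)=w(t)\int_0^t\frac{\di s}{w(s)},\qquad\Xi=q^3\partial_0+3q^2\gamma(x_0)\,z .
\]
Using $\langle z,\partial_0^\perp\rangle=x_0-\langle z^\top,\partial_0\rangle$, we compute
\[
L\Xi=3q^2\big(\gamma'+f\gamma-1\big)\langle z^\top,\partial_0\rangle+3q^2\gamma\,(k-fx_0)-6q\gamma|z^\top|^2-fq^3|\partial_0^\perp|^2 .
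\]
Since $\gamma'+f\gamma=1$ and $k-fx_0=-1/x_0$, it follows that
\[
-L\Xi\ge 3q^2\frac{\gamma}{x_0}+q^3\,\frac{|\partial_0^\perp|^2}{x_0^2}.
\]
As $w$ is decreasing, $\gamma(t)\le t$, so $\Xi$ is bounded. Integrating only over $t/(1+t)\le s\le t$ gives $\gamma(t)\ge e^{-1}(1+t)^{-k-1}t^2$. The claim now follows from \eqref{fv}. \fin

{\bf Claim 2} ({\em Boundary mass bound}){\bf:} {\em For each $R>0$ there is $C_R$ such that, for all large $j$ and all $t\le1/2$,
\[
\|M_j\|\big(\{x_0\le t,\ |x|<R\}\big)\le C_R\,t .
\]}

{\em Proof of the claim.} Let $\zeta(x)\in[0,1]$ be a smooth cut-off function, equal to $1$ on $B_R$ and supported in $B_{2R}$. Take $\Xi=\zeta(x)(2t-x_0)_+^2\,\partial_0$. Since $D\zeta$ is orthogonal to $\partial_0$, we have $|\langle D\zeta,\partial_0^\top\rangle|\le|D\zeta||\partial_0^\perp|$. Thus \eqref{fv} gives
\[
2t\int_{\{x_0\le t\}}\zeta|\partial_0^\top|^2\di\|M_j\|\le4t^2\Big(\|\Sigma\|(B_{2R})+\int_{\{x_0\le1\}}|D\zeta||\partial_0^\perp|\,\di\|M_j\|\Big).
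\]
For $x_0\le1$ we have $|\partial_0^\perp|\le x_0+x_0^{-2}|\partial_0^\perp|^2$. So the last integral is bounded uniformly in $j$, by \eqref{mono} with radius $2R+2$. The same estimate gives $\int_{\{x_0\le t\}}\zeta|\partial_0^\perp|^2\di\|M_j\|\le Ct^2$. Adding the two bounds proves the claim. \fin

By Claims 1 and 2, the masses of $M_j$ are locally uniformly bounded in $\R^{n+1}$. So are those of $\partial M_j=\Sigma_j$, and $\Sigma_j\to\Sigma$. By the Federer--Fleming theorem, a subsequence converges to a locally integral current $M$ in $\R^{n+1}$ with $\partial M=\Sigma$. By Claim 2 and lower semicontinuity, $M$ has no mass in $\{x_0\le0\}$. As a limit of minimizers, it is $\gI(k)$-minimizing in $\h^{n+1}$; see \cite[\S34]{Simon}.

The support of $M$ in $\R^{n+1}$ contains $\spt\Sigma$ and is the closure of its part in $\h^{n+1}$. Hence $\spt\Sigma\subset\bi\spt M$. Conversely, if $B_R(y)$ misses $\spt\Sigma$, then \eqref{mono} shows that $\spt M$ misses the half-ball $\{|z|<R\}$. Finally, if $\spt\Sigma\subset\overline{B_r(y)}$, we may take $y_j=y$ and $R_j^2=r^2+1/k^2$ for large $j$. This proves (1).

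\subsection{Proof of Theorem \ref{A}. Parts (2) and (3)}
Following Ripoll \& Telichevesky \cite{RT}, a Cartan--Hadamard manifold $N$ satisfies the \emph{SC condition} if, for each $y\in\partial_\infty N$ and each neighbourhood $U$ of $y$ in $\partial_\infty N$, there is a $C^2$ open set $D\subset N$ such that $y\in\operatorname{int}(\partial_\infty D)\subset U$ and $N\setminus D$ is convex. We use \cite[Theorems 1.5 and 1.6]{CHR}:

\begin{theorem}\label{thmCHR}
Let $N^{n+1}$ be a Cartan--Hadamard manifold satisfying the SC condition.
\begin{enumerate}[\rm(1)]
\item Each closed, topologically embedded $(k-1)$-submanifold of $\partial_\infty N$, $2\le k\le n$, is the asymptotic boundary of a complete, area minimizing, locally rectifiable $k$-current modulo $2$.
\item If $A\subset\partial_\infty N$ and $A=\overline{\operatorname{int}A}$, there is a closed set $E$ of locally finite perimeter such that $\partial[E]$ is area minimizing, $\partial_\infty E=A$ and $\partial_\infty\spt\partial[E]=\partial A$.
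\end{enumerate}
\end{theorem}

Parts (2) and (3) therefore follow from the next lemma.

\begin{lemma}
The geodesic compactification of $N=(\h^{n+1},\gI(k))$ is $\h^{n+1}\cup\partial_\infty\h^{n+1}$ with its usual topology, and $N$ satisfies the SC condition.
\end{lemma}

\begin{proof}
Consider the rays issuing from $o=(1,0)$. Along each of them $\lambda(x_0)\sin\theta$ is a constant $c\le\lambda(1)$, where $\theta$ is the angle with the vertical. If $c>0$, then $x_0$ is bounded above, and $x_0''=-fc^2/(k\lambda^2)$ by \eqref{geo}. Hence every ray, except the one pointing straight up, eventually descends to $\{x_0=0\}$. Below a fixed small height its slope satisfies $|\di x/\di x_0|\le2\lambda(1)/\lambda(x_0)\le1$. So it has an endpoint in $\R^n$, and $\exp_o$ extends continuously to the corresponding point at infinity. The extension is also continuous in the upward direction, with value $\pinf$: for large $R$, a ray which has left the convex set $\mathcal B_R(0)\ni o$ never returns to it.

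If two rays have the same endpoint in $\R^n$, their descending points at small height $t$ are at $\gI(k)$-distance at most
\[
\lambda(t)\int_0^t\frac{4\lambda(1)}{\lambda(s)}\,\di s\le4\lambda(1)t .
\]
Distinct rays from $o$ diverge, so the two coincide. The extension of $\exp_o$ is thus continuous and injective, and its image is compact and contains $\h^{n+1}$. Hence it is a homeomorphism onto $\h^{n+1}\cup\partial_\infty\h^{n+1}$.

By Lemma \ref{convex}, the SC condition holds at $y\in\R^n$ with $D$ a small half-ball centered at $y$. It holds at $\pinf$ with $D=N\setminus\mathcal B_R(0)$ and $R$ large.
\end{proof}

The bounds on the singular set in Theorem \ref{A} are the interior regularity theorems of Almgren \cite{Alm} and Federer \cite{Fed}. This completes the proof of Theorem \ref{A}.

\section{The Dirichlet problem at infinity}\label{sec4}

From now on $k=n$. We set $V(t)=\int_t^\infty w$. Since $w(t)=\int_t^\infty fw$ and $f$ and $e^{1/t}$ are decreasing,
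\begin{equation}\label{Vest}
\frac{w(t)}{f(t)}\le V(t)\le t\,w(t).
\end{equation}

\subsection{Boundary barriers}
We first construct barriers which require no regularity of $\partial\Omega$.

\begin{lemma}\label{barrier}
Let $\Omega$ be mean convex, $y\in\partial\Omega$ and $r,K,G>0$. There is a continuous function $b\ge0$ on $\overline\Omega$, with $b(y)=0$ and $b\ge K$ outside $B_r(y)$, such that
\[
a^{ij}(D\psi)\psi_{ij}\le-G
\]
at each point of $\Omega\cap\{b<K\}$ where a $C^2$ function $\psi$ touches $b$ from below.
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,\R^n\setminus\Omega)$, $q=K|x-y|^2/r^2$ and $\tau(s)=\delta s^m$, where $m\ge2$ and $\delta>0$ are to be chosen. Set $b=q+\tau^{-1}(d)$. Suppose that $\psi$ touches $b$ from below at $x_1\in\Omega\cap\{b<K\}$, and write
\[
t=d(x_1)=\tau(s),\qquad\sigma=\tau'(s),\qquad 0<s<K.
\]
Let $y_1\in\partial\Omega$ be a point nearest to $x_1$, let $e=(x_1-y_1)/t$, and let $\Pi$ be the projection onto $e^\perp$. The function $\varphi=\tau(\psi-q)$ touches $d$, and hence $|\cdot-y_1|$, from below at $x_1$. Therefore $D\varphi(x_1)=e$ and $A=D^2\varphi(x_1)\le\Pi/t$. At $x_1$,
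\[
D\psi=Dq+\frac e\sigma,\qquad D^2\psi=D^2q+\frac A\sigma-\frac{\tau''(s)}{\sigma^3}\,e\otimes e .
\]
Given $m$, we take $\delta$ so small that $\sigma\le\min\{1,r/(4K)\}$. Then $W=\sqrt{1+|D\psi|^2}$ lies between $1/(2\sigma)$ and $2/\sigma$. Moreover, the angle $\theta$ between $e$ and $\hat e=D\psi/|D\psi|$ is acute, with $\sin\theta\le2K\sigma/r$.

Let $\mathcal R$ be the rotation by $\theta$ which takes $e$ to $\hat e$ and fixes the vectors orthogonal to both. Define
\[
F(y_1+v)=\varphi(x_1+\mathcal Rv)-|te+\mathcal Rv-v| .
\]
If $v$ is small and $y_1+v\notin\Omega$, the last norm is the distance from $x_1+\mathcal Rv$ to a point outside $\Omega$. Thus $F(y_1+v)\le0=F(y_1)$. Furthermore,
\[
DF(y_1)=e,\qquad D^2F(y_1)(v,v)=A(\mathcal Rv,\mathcal Rv)-\frac{|\Pi(\mathcal Rv-v)|^2}{t}.
\]
Taking the trace over $e^\perp$, mean convexity gives $\tr_{\hat e^\perp}A\le(1-\cos\theta)^2/t\le\sin^4\theta/t$. Hence
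\[
a^{ij}(D\psi)A_{ij}=\tr_{\hat e^\perp}A+\frac{A(\hat e,\hat e)}{W^2}\le\frac{\sin^4\theta}{t}+\frac{\sin^2\theta}{tW^2}\le\frac{C\sigma^4}{t},
\]
where $C=C(K,r)$. Since $a^{ij}e_ie_j\ge W^{-2}\ge\sigma^2/4$, we conclude that
\[
a^{ij}(D\psi)\psi_{ij}\le\frac{2nK}{r^2}+\frac{C\sigma^3}{t}-\frac{\tau''(s)}{4\sigma}\le\frac{2nK}{r^2}+Cm^3\delta^2K^{2m-3}-\frac{m-1}{4K}.
\]
It suffices to choose $m$ large and then $\delta$ small.
\end{proof}

\begin{lemma}\label{bdry}
Let $c>0$, and let $b$ be given by Lemma \ref{barrier} with $G=2f(c)$. Let $v$ be continuous on $\overline\Omega\cap\overline{B_r(y)}$ and a subsolution in $\Omega\cap B_r(y)$. If $v\le K$, and $v\le c$ on $\partial\Omega\cap B_r(y)$, then $v\le c+b$.
\end{lemma}

\begin{proof}
Otherwise every maximum point of $v-b$ lies in $\Omega\cap B_r(y)\cap\{v>c\}\cap\{b<K\}$. Doubling the variables as in \cite[Lemma 3.1 and Theorem 3.2]{CIL}, we find a vector $p$ and symmetric matrices $X\le Y$ with $a^{ij}(p)X_{ij}\ge-f(c)$ and $a^{ij}(p)Y_{ij}\le-2f(c)$. This is impossible.
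\end{proof}

\subsection{Proof of Theorem \ref{B}. Existence}
We need two results of Schoen \& Simon \cite{SS}. The first is stated for varying metrics, as in \cite{DT}.

\begin{theorem}\label{thmSS}
\begin{enumerate}[\rm(1)]
\item Let $\g_j$ be metrics converging locally smoothly to the Euclidean metric of $\R^{n+1}$, and let $\Gamma_j$ be smooth hypersurfaces. Suppose that in each ball, for large $j$, they are properly embedded, stable and minimal for $\g_j$, with uniformly bounded area. Then a subsequence converges to a stable stationary varifold. Its support is a smooth embedded hypersurface outside a closed set $\mathcal S$ of Hausdorff dimension at most $n-7$. Away from $\mathcal S$ the convergence is smooth, with finite multiplicity.
\item If $n\le7$, a connected, properly embedded, stable minimal hypersurface $S\subset\R^n$ with $\HH^{n-1}(S\cap B_r)\le Cr^{n-1}$ for all $r$ is a hyperplane.
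\end{enumerate}
\end{theorem}

The implication (3)$\Rightarrow$(1) is contained in the following alternative.

\begin{proposition}\label{alt}
Let $\Omega$ be mean convex and let $\phi:\partial\Omega\to[0,\infty)$ be continuous. Then either \eqref{DP} has a solution, or $\Omega$ contains a connected inward minimizing set $P$ whose boundary is a stable minimal hypersurface, smooth outside a closed set of Hausdorff dimension at most $n-8$.
\end{proposition}

\begin{proof}
{\bf Case A:} $\Omega$ is bounded. We show that \eqref{DP} is solvable. Let $\mathscr F$ be the set of subsolutions $v\in C(\overline\Omega)$ with $v\le\phi$ on $\partial\Omega$, and let $u=\sup_{\mathscr F}v$. A large cap with $c\ge\max\{1/n,\max\phi\}$ bounds $\mathscr F$ from above. The hemispheres over balls contained in $\Omega$ belong to $\mathscr F$, so $u\ge\dist(\cdot,\partial\Omega)>0$ in $\Omega$.

The Dirichlet problem on balls with positive continuous data is solvable by \cite[Theorem B]{MRSS}. The class $\mathscr F$ is closed under maxima, and under replacement by solutions on balls where the function is positive. By Lemma \ref{graphs} and the strong maximum principle, Perron's argument shows that $u$ is smooth and $\QQ[u]=0$ in $\Omega$.

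Fix $y\in\partial\Omega$ and $\eps>0$. Choose $r$ with $|\phi-\phi(y)|\le\eps$ on $\partial\Omega\cap B_r(y)$, and take $K>\sup u+\max\phi$. Let $b$ be as in Lemma \ref{bdry} with $c=\phi(y)+\eps$. That lemma gives $u\le\phi(y)+\eps+b$ near $y$. On the other hand, $(\phi(y)-\eps-b)_+\in\mathscr F$ by Lemma \ref{barrier}, because $a^{ij}(-p)=a^{ij}(p)$ and $f>0$. Hence $u(x)\to\phi(y)$ as $x\to y$.

\medskip
{\bf Case B:} $\Omega$ is unbounded. The sets $\Omega_j=\Omega\cap B_j$ are mean convex. Let $u_j$ solve \eqref{DP} on $\Omega_j$ with datum $\min\{1,j-|x|\}\phi$ on $\partial\Omega\cap B_j$ and $0$ on $\partial B_j$. By comparison, the sequence $\{u_j\}$ is nondecreasing.

Suppose first that it is uniformly bounded on bounded subsets of $\overline\Omega$. By Lemma \ref{graphs}, it converges to a positive solution $u$ of $\QQ[u]=0$. At $y\in\partial\Omega$ we have $\liminf u\ge\phi(y)$ by monotonicity, and $\limsup u\le\phi(y)$ by Lemma \ref{bdry} applied to $u_j$. So $u$ solves \eqref{DP}.

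Otherwise, along a subsequence, there are bounded points $x_j\in\Omega_j$ with $h_j=u_j(x_j)\to\infty$. We shall produce $P$. Let $\ell_j=h_j^{1/(n+2)}$. The interval $[h_j/2,h_j]$ contains about $h_j/(4\ell_j)$ disjoint open intervals of length $2\ell_j$. So we can choose $t_j\in(h_j/2,h_j)$ with
\begin{equation}\label{thin}
\big|\{x\in\Omega_j\cap B_{\ell_j}:|u_j(x)-t_j|<\ell_j\}\big|\le C\ell_j^{n+1}/h_j\to0 .
\end{equation}
Let $\Gamma_j\subset\R^{n+1}$ be the graph of $u_j-t_j$, and let
\[
U_j=\{(x_0,x):x\in\Omega_j,\ x_0<u_j(x)-t_j\}.
\]
Note that $(0,x_j)\in U_j$. Since $\phi$ is locally bounded and $t_j\to\infty$, in each fixed ball and for large $j$ the graph $\Gamma_j$ is properly embedded and equals $\partial U_j$.

Extend the upward normal $\nu_j$ to be independent of $x_0$. Then $\diver\nu_j=f(u_j)/W_j$, which tends to zero locally uniformly on $U_j$. By the divergence theorem, for each compactly supported Lipschitz $\zeta\ge0$,
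\begin{equation}\label{almost}
\int_{\Gamma_j}\zeta\le\int_{U_j}|D\zeta|+o(1).
\end{equation}
In particular, the areas of $\Gamma_j$ are locally bounded. By Lemma \ref{graphs}, $\Gamma_j$ is stable and minimal for the metric $(w(x_0+t_j)/w(t_j))^{2/n}\g_\R$, and these metrics converge to $\g_\R$. So Theorem \ref{thmSS}(1) applies. Let $\Gamma_\infty$ be the support of the limit, and $\mathcal S$ the exceptional set. By the monotonicity formula, $\Gamma_j\to\Gamma_\infty$ also locally in the Hausdorff sense.

\medskip
{\bf Claim 1:} {\em $\Gamma_\infty=\R\times S$, where $S$ is a stable minimal hypersurface of $\R^n$, possibly empty, which is smooth outside a closed set $Z$ of dimension at most $n-8$.}

{\em Proof of the claim.} By \eqref{thin}, the integral of $\langle\nu_j,\partial_0\rangle$ over the part of $\Gamma_j$ in any fixed ball tends to zero. Hence $\partial_0$ is tangent to $\Gamma_\infty\setminus\mathcal S$, and a vertical line which meets $\Gamma_\infty$ and misses $\mathcal S$ lies in $\Gamma_\infty$. The projection of $\mathcal S$ to $\R^n$ is $\HH^{n-1}$-null, so these lines are dense in $\Gamma_\infty$. Thus $\Gamma_\infty=\R\times S$. Its singular set has the form $\R\times Z$ and is contained in $\mathcal S$. Minimality and stability pass from $\R\times S$ to $S$. \fin

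{\bf Claim 2:} {\em Along a subsequence, there is a component $P$ of $\R^n\setminus S$ such that each compact subset of $\R\times P$ lies in $U_j$ for large $j$. In particular, $P\subset\Omega$.}

{\em Proof of the claim.} A compact connected set disjoint from $\Gamma_\infty$ eventually misses $\partial U_j$. Passing to a subsequence, each component of $\R^{n+1}\setminus\Gamma_\infty$ is therefore of one of two kinds: its compact subsets are eventually contained in $U_j$, or eventually disjoint from $U_j$. If all components were of the second kind, the volume of $U_j$ would tend to zero locally, and \eqref{almost} would give $\Gamma_\infty=\emptyset$. Then $U_j$ would leave every compact set, contradicting $(0,x_j)\in U_j$. \fin

{\bf Claim 3:} {\em $P$ is inward minimizing.}

{\em Proof of the claim.} Since $\HH^{n-2}(Z)=0$, the set $\R^n\setminus Z$ is simply connected. So no loop in it crosses the properly embedded hypersurface $S\setminus Z$ transversally exactly once. Hence $P$ lies on only one side of $S$ near each point of $\partial P\setminus Z$, which is condition (1) of Definition \ref{defIM}.

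Let $\zeta\ge0$ be Lipschitz with compact support in $\R^{n+1}\setminus\mathcal S$. Near $\spt\zeta\cap(\R\times\partial P)$, the hypersurface $\Gamma_j$ consists of finitely many ordered normal graphs converging smoothly to $\R\times\partial P$. Moving $\R\times\partial P$ onto the graph which lies farthest toward $\R\times P$, we obtain, in a neighbourhood of $\spt\zeta$, open sets $D_j$ converging smoothly to $\R\times P$. By Claim 2 they satisfy $D_j\subset U_j$, and $\partial D_j\subset\Gamma_j$ has outer normal $\nu_j$. Applying the divergence theorem to $\zeta\nu_j$ on $D_j$ and letting $j\to\infty$, we get
\[
\int_{\R\times\partial P}\zeta\le\int_{\R\times P}|D\zeta| .
\]
Since $\HH^n(\mathcal S)=0$, any compact part of $\mathcal S$ can be removed by cut-off functions with arbitrarily small gradient in $L^1$. So the inequality holds for every compactly supported Lipschitz $\zeta\ge0$. Apply it to $\zeta(x)(1-|x_0|/\ell)_+$, divide by $\ell$ and let $\ell\to\infty$. This gives \eqref{IM}. \fin

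The proposition follows from Claims 1--3.
\end{proof}

\subsection{Proof of Theorem \ref{B}. Non-existence}
The implication (2)$\Rightarrow$(3) is the content of the next two lemmas.

\begin{lemma}\label{necMC}
If \eqref{DP} has a solution $u$ for $\phi\equiv0$, then $\Omega$ is mean convex.
\end{lemma}

\begin{proof}
Suppose that Definition \ref{defMC} fails for some $y$ and $\varphi$. Normalize $\varphi(y)=0$ and $|D\varphi(y)|=1$, and subtract $|x-y|^4$ from $\varphi$. There are $\theta,C_0>0$ such that, for small $r$, we have $\varphi<0$ on $\overline{B_r(y)}\setminus(\Omega\cup\{y\})$ and
\[
|D\varphi|\ge\tfrac12,\qquad|D^2\varphi|\le C_0,\qquad\tr_{D\varphi^\perp}D^2\varphi\ge\theta\qquad\text{on }\overline{B_r(y)} .
\]
Since $u(y)=0$, we may also assume that $(n+3)u+2C_0u^2\le1$ on $\overline\Omega\cap\overline{B_r(y)}$. On this set consider
\[
F=\varphi-\beta(u),\qquad\beta(t)=\Lambda t^4-\eps t^3,\qquad\eps=\theta/7 .
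\]

On $\partial\Omega$ we have $F=\varphi\le0$. For small $\kappa>0$, the set $\overline\Omega\cap\partial B_r(y)\cap\{\varphi\ge-\kappa\}$ is a compact subset of $\Omega$, so $u$ has a positive lower bound on it. Moreover, $-\beta(t)\le\eps^4/\Lambda^3$ for $t\ge0$. Hence, for large $\Lambda$, we have $F\le0$ on all of $\overline\Omega\cap\partial B_r(y)$. On the other hand, for small $s>0$ the point $y+sD\varphi(y)$ has $\varphi>0$. It therefore lies in $\Omega$, and $\beta(u)<0$ there. So $F$ has a positive maximum at a point of $\Omega\cap B_r(y)$.

At that point $D\varphi=\beta'Du$. Thus $Du$ is parallel to $D\varphi$, and $W^{-2}\le|Du|^{-1}\le2|\beta'|$. Taking the trace of $D^2F\le0$ with $a^{ij}(Du)$, we get
\[
\theta-2C_0|\beta'|\le a^{ij}\varphi_{ij}\le-f(u)\beta'+(\beta'')_+ .
\]
Since $-f(u)\beta'=(1+nu)(3\eps-4\Lambda u)$, this yields
\[
\theta\le3\eps\big(1+nu+2C_0u^2\big)-4\Lambda u\big(1-3u-2C_0u^2\big)\le6\eps,
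\]
a contradiction.
\end{proof}

\begin{lemma}\label{necIM}
If \eqref{DP} has a solution $u$ for $\phi\equiv0$, then $\Omega$ contains no inward minimizing set.
\end{lemma}

\begin{proof}
Suppose that $P\subset\Omega$ is inward minimizing. The field $X=Du/W$ is smooth in $P$, with $|X|\le1$ and $\diver X=-f(u)/W<0$. We claim that, for each compactly supported Lipschitz $\zeta\ge0$,
\begin{equation}\label{GG}
\int_P\zeta\,\frac{f(u)}{W}\le\int_P\langle X,D\zeta\rangle+\int_{\partial P}\zeta\le\int_P\big(\langle X,D\zeta\rangle+|D\zeta|\big).
\end{equation}
The second inequality is \eqref{IM}. For the first, assume that $\zeta$ vanishes near $Z$. Multiply it by $\min\{1,(\dist(\cdot,\partial P)/\delta-1)_+\}$, integrate by parts in $P$ and let $\delta\to0$. The general case follows by Fatou's lemma, since $\HH^{n-1}(Z)=0$ allows us to cut $Z$ off with gradients small in $L^1$.

Extend $u$ by zero outside $\Omega$. Let $\eta=\xi^n$, with $\xi\ge0$ Lipschitz and compactly supported. For $\eps>0$, the function $\zeta=\eta\,V(1+\max\{u,\eps\})$ is Lipschitz on $\R^n$. Below, $V$ and $w$ are evaluated at $1+u$.

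On $\{u>\eps,\ \eta>0\}$ we have $D\zeta=-\eta wY$, where $Y=Du-VD\eta/(\eta w)$. Using $2W|Y|\le1+|Du|^2+|Y|^2$, we find
\[
\langle X,D\zeta\rangle+|D\zeta|=\frac{\eta w}{W}\big(W|Y|-\langle Du,Y\rangle\big)\le\frac{\eta w}{2W}\big(1+|Du-Y|^2\big)=\frac{\eta w}{2W}+\frac{V^2|D\eta|^2}{2\eta wW}.
\]
On the same set, $\zeta f(u)\ge\eta Vf(1+u)\ge\eta w$ by \eqref{Vest}. The set $P\cap\{u\le\eps\}$ contributes at most $2V(1)\int_{P\cap\{u\le\eps\}}|D\eta|$ to the right-hand side of \eqref{GG}, and this tends to zero with $\eps$. Letting $\eps\to0$, we obtain
\[
\int_P\xi^n\frac wW\le n^2\int_P\xi^{n-2}|D\xi|^2\frac{V^2}{wW}.
\]
By \eqref{Vest}, $V^2/w\le(1+u)^2w\le e\,(1+u)^{2-n}\le e\,w^{(n-2)/n}$. Lemma \ref{vanish}, with $s=1/W$ and $E=w$, gives $w\equiv0$ on $P$, which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{B}. The half-space criterion}
As (1)$\Rightarrow$(2) is trivial, we have shown that (1), (2) and (3) are equivalent. They imply (4), because half-spaces are inward minimizing.

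Conversely, assume that (4) holds and (1) fails, and let $P\subset\Omega$ be given by Proposition \ref{alt}. By \eqref{IM}, $\HH^{n-1}(\partial P\cap B_r(y))\le Cr^{n-1}$ for all $y$ and $r$. Under either additional hypothesis we show that $P$ contains a half-space, which contradicts (4).

{\bf Case 1:} $n\le7$. Then $\partial P$ is smooth, and by Theorem \ref{thmSS}(2) it is a union of disjoint hyperplanes. So $P$ is $\R^n$, a half-space or a slab. A slab violates \eqref{IM}: if $\zeta$ is a standard cut-off function of $B_r$, the left-hand side grows like $r^{n-1}$ and the right-hand side like $r^{n-2}$.

{\bf Case 2:} $\Omega\subset\{x_n>0\}$. We use a blow-down argument, as in \cite{EW}. The set $\partial P$ is nonempty. It defines a stationary varifold, by the area bound and the smallness of its singular set. A tangent cone at infinity is a stationary integral cone in $\{x_n\ge0\}$. Hence it is the hyperplane $\{x_n=0\}$ with some multiplicity $m$; see \cite[\S36]{Simon}. Rescaling \eqref{IM} gives
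\[
m\int_{\{x_n=0\}}\zeta\le\int_{\{x_n>0\}}|D\zeta|
\]
for all admissible $\zeta$, so $m\le1$. By the monotonicity formula at a regular point, $\partial P$ is a hyperplane. Thus $P$ is a half-space.

\medskip
Finally, for $n\ge8$ let
\[
\Omega=\{x\in\R^n:x_1^2+\dots+x_4^2<x_5^2+\dots+x_8^2\}.
\]
By Bombieri, De Giorgi \& Giusti \cite{BDG}, $\Omega$ minimizes perimeter. So it is inward minimizing, and (2) fails. The cone $\Omega$ is symmetric under $x\mapsto-x$ and is not dense, so it contains no half-space. Its boundary is minimal at regular points. At a singular point there is no test function as in Definition \ref{defMC}, since blowing up would produce a half-space inside $\overline\Omega$. Hence $\Omega$ satisfies (4), and the proof of Theorem \ref{B} is complete.

\section{Uniqueness of graphical solitons}\label{sec5}

\subsection{Proof of Theorem \ref{C}}
It suffices to prove that $u_2\le u_1+\eps$ for each $\eps>0$. We replace $u_1$ by the supersolution $u_1+\eps$. Then $u_1\ge\eps$, and the closure in $\R^n$ of $O=\{u_2>u_1\}$ is contained in $\Omega$. We must show that $O$ is empty.

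For $i=1,2$, write $s_i=1/W_i$, $X_i=Du_i/W_i$, $\nu_i=(s_i,-X_i)$, $w_i=w(u_i)$ and $f_i=f(u_i)$. On $O$, define
\[
\delta=\int_{u_1}^{u_2}w(t)\,\di t,\qquad E=\int_{u_1}^{u_2}\big(f_1-f(t)\big)w(t)\,\di t .
\]
Both functions are positive on $O$, and bounded on its bounded subsets.

\medskip
{\bf Claim 1:} {\em For each compactly supported Lipschitz $\xi\ge0$,
\[
\int_O\xi^ns_1E\le\frac{n^2}{2}\int_O\xi^{n-2}|D\xi|^2s_1\frac{\delta^2}{w_1}.
\]}

{\em Proof of the claim.} Let $\eta=\xi^n$. The function $\eta\delta$, extended by zero, is Lipschitz with compact support in $\Omega$. We use it to test the inequality $\diver(X_2-X_1)\ge f_1s_1-f_2s_2$, and obtain
\begin{equation}\label{test}
\int_O\eta\Big[\langle X_2-X_1,D\delta\rangle+\delta(f_1s_1-f_2s_2)\Big]\le\int_O\delta\,|D\eta|\,|\nu_2-\nu_1| .
\end{equation}
We have $D\delta=w_2Du_2-w_1Du_1$ and $W_i\nu_i=(1,-Du_i)$. Computing $\langle\nu_2-\nu_1,w_2W_2\nu_2-w_1W_1\nu_1\rangle$ in two ways gives
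\[
\langle X_2-X_1,D\delta\rangle=\tfrac12(w_1W_1+w_2W_2)|\nu_2-\nu_1|^2+(s_2-s_1)(w_1-w_2).
\]
Since $w_1-w_2=\int_{u_1}^{u_2}fw$, the bracket in \eqref{test} equals
\[
\tfrac12(w_1W_1+w_2W_2)|\nu_2-\nu_1|^2+s_1E+s_2\int_{u_1}^{u_2}\big(f(t)-f_2\big)w(t)\,\di t .
\]
This is at least $\frac12w_1W_1|\nu_2-\nu_1|^2+s_1E$. Where $\eta>0$, we also have
\[
\delta|D\eta||\nu_2-\nu_1|\le\tfrac12\eta\,w_1W_1|\nu_2-\nu_1|^2+\frac{|D\eta|^2}{2\eta}\,s_1\frac{\delta^2}{w_1}.
\]
The claim follows. \fin

{\bf Claim 2:} {\em On $O$ it holds $\delta^2/w_1\le e^{2/(n\eps)}E^{(n-2)/n}$.}

{\em Proof of the claim.} We have $-f'(t)\ge n/t^2$, and $t^2w(t)=t^{2-n}e^{1/t}$ is decreasing because $n\ge2$. Thus, for $t\ge u_1$,
\[
f_1-f(t)\ge\frac{n}{u_1^2w_1}\int_{u_1}^tw .
\]
Multiplying by $w(t)$ and integrating gives $E\ge n\delta^2/(2u_1^2w_1)$. Also, $\delta\le V(u_1)\le u_1w_1$ by \eqref{Vest}. Therefore
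\[
\frac{\delta^2}{w_1}\le u_1^2E\qquad\text{and}\qquad\frac{\delta^2}{w_1}\le u_1^2w_1\le e^{1/\eps}u_1^{2-n}.
\]
Raise the first inequality to the power $(n-2)/n$ and the second to the power $2/n$, and multiply. The powers of $u_1$ cancel, which proves the claim. \fin

By the two claims and Lemma \ref{vanish}, $E\equiv0$ on $O$. Hence $O$ is empty, and Theorem \ref{C} is proved.

\begin{remark}\label{small}
Suppose that \eqref{DP} has solutions $u_j$ for a sequence of constant data $c_j\downarrow0$. By Theorem \ref{C} they decrease, and comparison with hemispheres gives $u_j\ge\dist(\cdot,\partial\Omega)$. By Lemma \ref{graphs}, their limit is a positive solution of $\QQ[u]=0$. It tends to zero at $\partial\Omega$, since $0<u\le u_j$ for each $j$. Lemma \ref{necMC} then shows that $\Omega$ is mean convex. This proves Remark \ref{remintro}(2).
\end{remark}

\end{document}
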